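\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=5.6in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}

\title{Fourier Energy Strata without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xie's theorem on Fourier energy strata for the
cubic Schr\"odinger equation with small coupling $\delta$ on an
irrational rectangular torus. By that theorem, a solution that starts in
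a Fourier rectangle and stays bounded in $H^s$ has $H^1$ norm
$O(\delta^j)$ in the $j$th surrounding layer up to time $T\delta^{-1}$.
We recover the whole statement, including the versions for strips and for
geometrically decaying data, and we need only $s>1$ in place of $s>2$.
The proof is one induction on $j$ in Duhamel's formula for the exact
solution. It shows that each layer is a finite sum of functions on which
a fixed time shift acts almost as a scalar. No change of variables,
resonant flow, or approximate solution is used.
\end{abstract}

\section{Introduction}\label{sec:intro}
We give an elementary proof of the Fourier layer estimates found by
Xie~\cite{Xie} for
\[
 i\partial_tu^\delta=-\Delta u^\delta+\lambda\delta|u^\delta|^2u^\delta,
 \qquad u^\delta(0)=u_0,\qquad\lambda=\pm1,
\]
on $\T_\pi\times\T_1$ and on other irrational rectangular tori. Suppose
that $\widehat u_0$ is supported in a centered rectangle $B_0$, and let
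$B_j$ be its dilate by the factor $2j+1$. The estimates say that, given a
uniform $H^s$ bound on the solutions, the part of $u^\delta$ in the layer
$B_j\setminus B_{j-1}$ is $O(\delta^j)$ in $H^1$ for
$0\le t\le T\delta^{-1}$, for each fixed $j$.

The difficulty shows up in a count of powers of $\delta$. Inputs from
layers $j_1,j_2,j_3$ can reach layer $j=j_1+j_2+j_3+1$, where they exert a
force of size $\delta^j$. Integrating this bound over a time $\delta^{-1}$
loses one power. For $j=1$, an integration by parts in the cubic phase
recovers it. For $j\ge2$ it does not, because the inputs from outer layers
carry fast forced oscillations of their own.

Our proof puts these oscillations into the induction hypothesis. A
rectangle is the intersection of two strips, so it is enough to follow one
frequency coordinate $n$. The linear flow in the other coordinate has a
period $\tau$. Over this period, a free wave in the Fourier row $n$ is
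multiplied by $\zeta^{n^2}$, where $\zeta$ is not a root of unity. We show
that a row of the exact solution in layer $j$ is a finite sum of functions
of size $\delta^j$ with approximate multipliers $\zeta^{n^2-\nu}$,
$0\le\nu\le8j^2N_0^2$, where $N_0$ is the initial half-width. Each force of
the critical kind above has $\nu>0$, and so its Duhamel integral does not
grow. All remaining terms are estimated by their size or by Gronwall's
inequality.

The closest earlier work is \cite{Xie}, to which the theorem is due. The
proof there makes $N+1$ successive Poincar\'e--Dulac transformations to
reach depth $N$. It then studies the cubic resonant flow and its
linearization, constructs an approximate solution of the transformed
equation, proves a stability estimate, and transforms back. We keep two of
its observations. The first is that an interaction which advances by the
largest possible number of layers is never resonant
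\cite[Proposition~3.5]{Xie}. Lemma~\ref{lem:phase} below is an inductive,
purely cubic counterpart. The second is that a bound on one frequency
coordinate already rules out small divisors \cite[Lemma~3.2]{Xie}. No
result of \cite{Xie} is used in our proofs. Before that paper, Staffilani
and Wilson~\cite{SW} observed that cubic resonances on an irrational torus
split by coordinates. They used this to bound the leakage out of the
initial box for small defocusing solutions in $H^s$, $s>1$.

Writing a solution as a sum of oscillations with slowly varying amplitudes
is the idea of modulated Fourier expansions~\cite{HL}. Gauckler and
Lubich~\cite{GL} applied them to Schr\"odinger equations with a nonresonant
potential. Gauckler, Hairer, Lubich, and Weiss~\cite{GHLW} used them to
obtain energy strata for wave equations. Observing a solution once per
period of the linear flow is the idea of Floquet theory and of
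stroboscopic averaging; for the Schr\"odinger equation see Castella,
Chartier, M\'ehats, and Murua~\cite{CCMM}. We borrow both ideas. On the
square torus the behavior is different, since resonances carry energy to
high modes \cite{CF,CKSTT}.

What is new here is the method: an exact finite decomposition of each
layer, in a norm that behaves well under both products and Duhamel
integrals. The next layer can then be read off from the equation, and no
term of degree higher than three is ever formed. The same induction serves
for rectangles, strips, and geometric tails.

Section~\ref{sec:main} states the theorem. Section~\ref{sec:floquet}
contains three short lemmas, and Section~\ref{sec:exact} carries out the
induction. Section~\ref{sec:scope} describes the reach of the argument.
Two standard product estimates are proved in Appendix~\ref{app:products}.

\section{Setting and main theorem}\label{sec:main}
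\subsection{Equation and notation}
Write $\T_a=\mathbb R/a\Z$, and fix $a,b>0$ with $a^2/b^2\notin\mathbb Q$.
The model case is $(a,b)=(\pi,1)$. For $0<\delta\le1$ and $\lambda=\pm1$
consider
\begin{equation}\label{eq:nls}
 i\partial_tu^\delta=-\Delta u^\delta+\lambda\delta|u^\delta|^2u^\delta,
 \qquad u^\delta(0)=u_0\in H^s(\T_a\times\T_b),\quad s>1.
\end{equation}
A solution is a continuous $H^s$-valued function that satisfies Duhamel's
formula. The mode $k=(m,n)\in\Z^2$ is $e^{2\pi i(mx/a+ny/b)}$, and we put
\[
 \omega_k=4\pi^2\Bigl(\frac{m^2}{a^2}+\frac{n^2}{b^2}\Bigr),\qquad
 \|\varphi\|_{H^r}^2=\sum_k(1+\omega_k)^r|\widehat\varphi_k|^2 .
\]
The group $e^{it\Delta}$ multiplies $\widehat\varphi_k$ by
$e^{-i\omega_kt}$ and is unitary on every $H^r$. The projection $P_B$
keeps the modes in $B\subset\Z^2$ and discards the others.

\subsection{Sobolev bound and Fourier layers}
Fix $T>0$. The standing hypothesis is that of \cite{Xie}.

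\begin{assumption}[Uniform Sobolev bound]\label{ass:bound}
For some $\bar\delta\in(0,1]$ and $R<\infty$, and for all
$0<\delta\le\bar\delta$, the solution $u^\delta$ is defined on
$[0,T\delta^{-1}]$ and satisfies $\|u^\delta(t)\|_{H^s}\le R$ there.
\end{assumption}

For $\lambda=+1$ and $s>2$ this always holds, by the argument of Br\'ezis
and Gallou\"et~\cite{BG}; see \cite[Lemma~2.2]{Xie}. We do not use this
fact.

Given $M_0,N_0\ge1$, define for $j\ge0$ the strips
\[
 B_j^x=\{(m,n):|m|\le(2j+1)M_0\},\qquad
 B_j^y=\{(m,n):|n|\le(2j+1)N_0\}.
\]
The family $(B_j)$ is either one of these two families of strips or the
family of rectangles $B_j^x\cap B_j^y$. In each case $B_{-1}=\varnothing$,
and the $j$th layer is $\Gamma_j=B_j\setminus B_{j-1}$.

\subsection{Main theorem}
\begin{theorem}[Fourier energy strata]\label{thm:main}
Let Assumption~\ref{ass:bound} hold, and let $N\ge1$ be an integer. The
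following estimates hold for all $0<\delta\le\bar\delta$ and
$0\le t\le T\delta^{-1}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If the $B_j$ are the rectangles and $\supp\widehat u_0\subset B_0$,
then
\begin{equation}\label{eq:main}
 \begin{aligned}
 \|P_{\Gamma_j}u^\delta(t)\|_{H^1}&\le C_N\delta^j\qquad(1\le j\le N),\\
 \|P_{B_N^c}u^\delta(t)\|_{H^1}&\le C_N\delta^{N+1}.
 \end{aligned}
\end{equation}
\item If the $B_j$ are strips of either kind and
$\supp\widehat u_0\subset B_0$, then \eqref{eq:main} holds as well.
\item If the $B_j$ are the rectangles and
$\|P_{\Gamma_j}u_0\|_{H^1}^2\le E_*\eta^j$ for all $j\ge0$, where $E_*>0$
and $0<\eta<1$, then
\begin{equation}\label{eq:main-tail}
 \begin{aligned}
 \|P_{\Gamma_j}u^\delta(t)\|_{H^1}
 &\le C_{N,E_*}\bigl(E_*^{1/2}\eta^{j/2}+\delta^j\bigr)
   \qquad(1\le j\le N),\\
 \|P_{B_N^c}u^\delta(t)\|_{H^1}
 &\le C_{N,E_*}\bigl(E_*^{1/2}\eta^{(N+1)/2}+\delta^{N+1}\bigr).
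 \end{aligned}
\end{equation}
\end{enumerate}
Here $C_N$ depends only on $N,T,R,s,M_0,N_0,a,b$, and $C_{N,E_*}$ depends
only on these and $E_*$. Neither depends on $\delta$, $\eta$, or $\lambda$.
\end{theorem}

This contains \cite[Theorem~2.3]{Xie}. That statement also requires $s>2$
and $\delta$ below a threshold depending on $N$, and it has an extra factor
$(1-\eta)^{-1/2}$ on the term $\eta^{(N+1)/2}$ in \eqref{eq:main-tail}.

\section{Approximate Floquet multipliers}\label{sec:floquet}
\subsection{Rows and the time shift}
For $n\in\Z$, the \emph{row} $V_n$ is the subspace of $H^1$ with Fourier
support in $\Z\times\{n\}$. Let $\Pi_n$ be the projection onto it. Set
\[
 \tau=\frac{a^2}{2\pi},\qquad\zeta=e^{-2\pi ia^2/b^2}.
\]
Since $\tau\omega_{m,n}=2\pi m^2+2\pi n^2a^2/b^2$, we have
\begin{equation}\label{eq:period}
 e^{i\tau\Delta}\varphi=\zeta^{n^2}\varphi\qquad(\varphi\in V_n).
\end{equation}
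Because $a^2/b^2$ is irrational, the powers $\zeta^\mu$, $\mu\in\Z$, are
distinct. This is our only use of irrationality.

Functions of time will be defined on $[0,\infty)$, bounded, and measurable.
We abbreviate $L^p([0,\infty);H^1)$ to $L^pH^1$. Let $Sf(t)=f(t+\tau)$,
and for $\mu\in\Z$ define
\begin{equation}\label{eq:norm}
 \|f\|_{[\mu]}=\|f\|_{L^\infty H^1}+\|(S-\zeta^\mu)f\|_{L^1H^1}.
\end{equation}
The second term is the total error in the Floquet relation
$f(t+\tau)=\zeta^\mu f(t)$. For a free wave in $V_n$ it vanishes with
$\mu=n^2$.

\subsection{Products}
We need two standard inequalities, proved in Appendix~\ref{app:products}:
\begin{align}
 \|\varphi\psi\|_{H^1}&\le C\|\varphi\|_{H^1}\|\psi\|_{H^1}
 &&(\varphi\in V_n,\ \psi\in V_{n'}),\label{eq:row-product}\\
 \|\varphi\psi\|_{H^1}&\le C_s\|\varphi\|_{H^s}\|\psi\|_{H^1}
 &&(\varphi\in H^s,\ \psi\in H^1).\label{eq:mixed-product}
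\end{align}

\begin{lemma}[Multiplier of a product]\label{lem:product}
Let $f_i$ take values in $V_{n_i}$ and let $\mu_i\in\Z$, for $i=1,2,3$.
Then $f_1\overline{f_2}f_3$ takes values in $V_{n_1-n_2+n_3}$, and
\[
 \|f_1\overline{f_2}f_3\|_{[\mu_1-\mu_2+\mu_3]}
 \le C\|f_1\|_{[\mu_1]}\|f_2\|_{[\mu_2]}\|f_3\|_{[\mu_3]}.
\]
\end{lemma}
\begin{proof}
Conjugation maps $V_n$ onto $V_{-n}$, and row indices add under
multiplication. The $L^\infty H^1$ bound follows from
\eqref{eq:row-product}. Put $d_i=(S-\zeta^{\mu_i})f_i$. As $|\zeta|=1$,
\[
 (S-\zeta^{\mu_1-\mu_2+\mu_3})(f_1\overline{f_2}f_3)
 =d_1\,\overline{Sf_2}\,Sf_3
  +\zeta^{\mu_1}f_1\,\overline{d_2}\,Sf_3
  +\zeta^{\mu_1-\mu_2}f_1\,\overline{f_2}\,d_3 .
\]
Apply \eqref{eq:row-product} to each term, with $d_i$ in $L^1H^1$ and the
other two factors in $L^\infty H^1$.
\end{proof}

\subsection{Duhamel integrals}
Write $\D f(t)=\int_0^te^{i(t-\sigma)\Delta}f(\sigma)\,d\sigma$. An
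oscillator driven off resonance responds with a bounded motion, partly at
the driving frequency and partly at its own. Part~(b) of the next lemma
says the same of a whole row.

\begin{lemma}[Response of a row]\label{lem:duhamel}
Let $f$ take values in $V_n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item For every $\varphi\in V_n$,
\[
 \|e^{it\Delta}\varphi+\D f\|_{[n^2]}
 \le\|\varphi\|_{H^1}+(1+\tau)\|f\|_{L^1H^1}.
\]
\item If $\mu\ne n^2$ is an integer, then $\D f=z_1+z_2$, where $z_1,z_2$
take values in $V_n$ and
\[
 \|z_1\|_{[\mu]}+\|z_2\|_{[n^2]}
 \le\frac{1+2\tau}{|\zeta^\mu-\zeta^{n^2}|}\,\|f\|_{[\mu]}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\M f(t)=\int_0^\tau e^{i(\tau-\sigma)\Delta}f(t+\sigma)\,d\sigma$.
The operator $\M$ commutes with $S$ and has norm at most $\tau$ on both
$L^1H^1$ and $L^\infty H^1$. Split the integral defining $\D f(t+\tau)$ in
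two ways, first at $\sigma=t$ and then at $\sigma=\tau$. With
\eqref{eq:period}, this gives
\begin{align}
 S\D f&=\zeta^{n^2}\D f+\M f,\label{eq:split1}\\
 S\D f&=e^{it\Delta}\psi+\D Sf,\qquad\psi:=\D f(\tau).\label{eq:split2}
\end{align}

For (a), the function $z=e^{it\Delta}\varphi+\D f$ is bounded in $H^1$ by
$\|\varphi\|_{H^1}+\|f\|_{L^1H^1}$. By \eqref{eq:period} and
\eqref{eq:split1}, $(S-\zeta^{n^2})z=\M f$, whose $L^1H^1$ norm is at most
$\tau\|f\|_{L^1H^1}$.

For (b), equate the right-hand sides of \eqref{eq:split1} and
\eqref{eq:split2} to get
\[
 (\zeta^\mu-\zeta^{n^2})\D f
 =\M f-\bigl(e^{it\Delta}\psi+\D(S-\zeta^\mu)f\bigr).
\]
Here $\|\M f\|_{[\mu]}\le\tau\|f\|_{[\mu]}$. Since
$\|\psi\|_{H^1}\le\tau\|f\|_{L^\infty H^1}$, part~(a) bounds the $[n^2]$
norm of the term in parentheses by $(1+\tau)\|f\|_{[\mu]}$. Divide by
$\zeta^\mu-\zeta^{n^2}\ne0$.
\end{proof}

\subsection{Interactions that gain a layer}
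Let
\[
 \ell(n)=\min\{j\in\Z_{\ge0}:|n|\le(2j+1)N_0\}
\]
be the index of the layer $B_j^y\setminus B_{j-1}^y$ that contains row $n$.

\begin{lemma}[Positive detuning]\label{lem:phase}
For $i=1,2,3$, let $n_i,\nu_i$ be integers with
$0\le\nu_i\le8j_i^2N_0^2$, where $j_i=\ell(n_i)$. Define integers $n,\nu$ by
\begin{equation}\label{eq:nu}
 n=n_1-n_2+n_3,\qquad
 n^2-\nu=(n_1^2-\nu_1)-(n_2^2-\nu_2)+(n_3^2-\nu_3).
\end{equation}
If $j=\ell(n)$ exceeds $j_1+j_2+j_3$, then
\[
 j=j_1+j_2+j_3+1\qquad\text{and}\qquad0<\nu\le8j^2N_0^2 .
\]
\end{lemma}
\begin{proof}
The first claim follows from $|n|\le(2(j_1+j_2+j_3)+3)N_0$. Expanding the
squares in \eqref{eq:nu} gives the usual factorization of the cubic phase,
\[
 \nu=2(n-n_1)(n-n_3)+\nu_1-\nu_2+\nu_3 .
\]
After changing the signs of all the $n_i$ if necessary, we have
$n>(2j-1)N_0$. Hence
\[
 2j_2N_0\le2(j-1-j_1)N_0<n-n_1=n_3-n_2\le2(j-j_1)N_0,
\]
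and the same holds with the indices $1$ and $3$ exchanged. The lower bounds
give $\nu>8j_2^2N_0^2-\nu_2\ge0$. The upper bounds give
\[
 \frac{\nu}{8N_0^2}\le(j-j_1)(j-j_3)+j_1^2+j_3^2
 =j^2-j_1(j-j_1-j_3)-j_3(j-j_3)\le j^2 .\qedhere
\]
\end{proof}

\section{Layer estimates for the exact solution}\label{sec:exact}
\subsection{Induction on the layers of a strip}
Let $Q_j$ be the projection onto the rows with $\ell(n)\ge j$, that is,
onto the modes outside $B_{j-1}^y$. In particular $Q_0=I$.

\begin{proposition}[Propagation of geometric decay]\label{prop:strip}
Let $0<\delta\le h\le1$, and let $K\ge1$ be an integer. Let $u$ solve
\eqref{eq:nls} on $[0,T\delta^{-1}]$ with $\|u(t)\|_{H^s}\le R$. If
$\|Q_ju_0\|_{H^1}\le Ah^j$ for $0\le j\le K$, then
\[
 \|Q_ju(t)\|_{H^1}\le Ch^j\qquad(0\le j\le K,\quad0\le t\le T\delta^{-1}),
\]
where $C$ depends only on $K,A,T,R,s,N_0,a,b$.
\end{proposition}

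\begin{proof}
Constants implied by $\lesssim$ depend only on the listed quantities. We
switch off the nonlinearity at time $T\delta^{-1}$ and continue $u$ by the
linear flow. Then, for all $t\ge0$, we have $\|u(t)\|_{H^s}\le R$ and
\begin{equation}\label{eq:duhamel}
 u=e^{it\Delta}u_0+\D(\varepsilon|u|^2u),\qquad
 \varepsilon(t)=-i\lambda\delta\,\mathbf 1_{[0,T\delta^{-1}]}(t).
\end{equation}
Note that $\|\varepsilon\|_{L^1}=T$, $\|\varepsilon\|_{L^\infty}=\delta$,
and $\|S\varepsilon-\varepsilon\|_{L^1}\le\tau\delta$. Together with the
identity $(S-\zeta^\mu)(\varepsilon p)
=(S\varepsilon-\varepsilon)Sp+\varepsilon(S-\zeta^\mu)p$, these give
\begin{equation}\label{eq:cutoff}
 \|\varepsilon p\|_{L^1H^1}\le T\|p\|_{[\mu]},\qquad
 \|\varepsilon p\|_{[\mu]}\le(1+\tau)\,\delta\,\|p\|_{[\mu]}
\end{equation}
for every $p$ and $\mu$.

We prove the following two statements together, by induction on
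$j=0,\dots,K$.
\begin{enumerate}[leftmargin=3em]
\item[$(\mathrm A_j)$] $\|Q_ju\|_{L^\infty H^1}\lesssim h^j$.
\item[$(\mathrm B_j)$] For each $n$ with $\ell(n)=j$ there are
$V_n$-valued functions $u_{n,\nu}$, indexed by integers $\nu$, such that
\[
 \Pi_nu=\sum_{0\le\nu\le8j^2N_0^2}u_{n,\nu},\qquad
 \|u_{n,\nu}\|_{[n^2-\nu]}\lesssim h^j .
\]
\end{enumerate}
Assume both for all indices below $j$; for $j=0$ nothing is assumed. Put
$w=Q_ju$ and $v=u-w$. Applying $Q_j$ to \eqref{eq:duhamel} gives
\begin{equation}\label{eq:w}
 w=e^{it\Delta}Q_ju_0+\D g+\D\bigl(\varepsilon Q_j(|v|^2v)\bigr),
 \qquad g=\varepsilon Q_j(|u|^2u-|v|^2v).
\end{equation}

\smallskip\noindent\emph{The force from the inner layers.}
By the induction hypothesis, $v$ is the sum of the functions $u_{n,\nu}$
with $\ell(n)<j$. So $Q_j(|v|^2v)$ is the sum of the products
\[
 p=u_{n_1,\nu_1}\overline{u_{n_2,\nu_2}}\,u_{n_3,\nu_3}
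 \quad\text{with}\quad\ell(n_i)<j,\quad\ell(n_1-n_2+n_3)\ge j .
\]
Their number depends only on $j$ and $N_0$, and there are none if $j=0$.
Fix one of them, define $n,\nu$ by \eqref{eq:nu}, and put
$J=\ell(n_1)+\ell(n_2)+\ell(n_3)$. By Lemma~\ref{lem:product}, $p$ takes
values in $V_n$ and $\|p\|_{[n^2-\nu]}\lesssim h^J$.

If $J\ge j$, the first bound in \eqref{eq:cutoff} and
Lemma~\ref{lem:duhamel}(a) give
\begin{equation}\label{eq:small}
 \|\D(\varepsilon p)\|_{[n^2]}\lesssim h^J\le h^j .
\end{equation}

If $J<j$, then $\ell(n)\ge j>J$. Lemma~\ref{lem:phase} shows that
$\ell(n)=J+1$, hence $\ell(n)=j$, and that $0<\nu\le8j^2N_0^2$. The second
bound in \eqref{eq:cutoff} gives
$\|\varepsilon p\|_{[n^2-\nu]}\lesssim\delta h^{j-1}\le h^j$. Apply
Lemma~\ref{lem:duhamel}(b) with $\mu=n^2-\nu$. The divisor is
$|1-\zeta^\nu|$ with $1\le\nu\le8K^2N_0^2$, one of finitely many positive
numbers. Thus, with $V_n$-valued $z_1,z_2$,
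\begin{equation}\label{eq:critical}
 \D(\varepsilon p)=z_1+z_2,\qquad
 \|z_1\|_{[n^2-\nu]}+\|z_2\|_{[n^2]}\lesssim h^j .
\end{equation}

\smallskip\noindent\emph{Proof of $(\mathrm A_j)$.}
By \eqref{eq:small} and \eqref{eq:critical}, the last term in the formula
\eqref{eq:w} for $w$ is $O(h^j)$ in $L^\infty H^1$. Next,
$|u|^2u-|v|^2v=(u+v)\bar uw+v^2\bar w$, and both $u$ and $v$ are bounded by
$R$ in $H^s$. So \eqref{eq:mixed-product} gives
$\|g(t)\|_{H^1}\lesssim|\varepsilon(t)|\,\|w(t)\|_{H^1}$, and therefore
\[
 \|w(t)\|_{H^1}\lesssim
 h^j+\int_0^t|\varepsilon(\sigma)|\,\|w(\sigma)\|_{H^1}\,d\sigma .
\]
Since $\|\varepsilon\|_{L^1}=T$, Gronwall's inequality proves
$(\mathrm A_j)$. It follows that $\|g\|_{L^1H^1}\lesssim h^j$.

\smallskip\noindent\emph{Proof of $(\mathrm B_j)$.}
Let $\ell(n)=j$ and apply $\Pi_n$ to \eqref{eq:w}. The left-hand side
becomes $\Pi_nu$. On the right, Lemma~\ref{lem:duhamel}(a) gives
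\[
 \|e^{it\Delta}\Pi_nQ_ju_0+\D\Pi_ng\|_{[n^2]}\lesssim h^j .
\]
The remaining terms are those in \eqref{eq:small} and \eqref{eq:critical}
that belong to row $n$. For $\nu>0$, let $u_{n,\nu}$ be the sum of the
terms $z_1$ in this row with that value of $\nu$. Let $u_{n,0}$ be the sum
of all the other terms. This proves $(\mathrm B_j)$ and completes the
induction.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=N+1$ and let $\delta\le h\le1$. For each of the three families
$(B_j)$, we claim that the hypothesis
\begin{equation}\label{eq:hyp}
 \|P_{B_{j-1}^c}u_0\|_{H^1}\le Ah^j\qquad(0\le j\le K)
\end{equation}
implies
\begin{equation}\label{eq:concl}
 \|P_{B_{j-1}^c}u^\delta(t)\|_{H^1}\le Ch^j
 \qquad(0\le j\le K,\quad0\le t\le T\delta^{-1}),
\end{equation}
with $C$ depending only on $K,A,T,R,s,M_0,N_0,a,b$. For the strips $B_j^y$
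this is Proposition~\ref{prop:strip}. For the strips $B_j^x$, exchange the
two coordinates; this is allowed because $b^2/a^2$ is irrational too. The
exterior of a rectangle is the union of the exteriors of the two strips. So
\eqref{eq:hyp} for rectangles implies \eqref{eq:hyp} for both families of
strips, and the sum of the two conclusions gives \eqref{eq:concl} for
rectangles.

Since $\Gamma_j\subset B_{j-1}^c$, parts (i) and (ii) follow on taking
$h=\delta$ and $A=R$.

For (iii), take $h=\max\{\delta,\eta^{1/2}\}$ and let $0\le j\le K$. If
$\eta\le1/2$, summing the geometric series gives
$\|P_{B_{j-1}^c}u_0\|_{H^1}^2\le2E_*\eta^j$. If $\eta>1/2$, the same
quantity is at most $R^2\le2^KR^2\eta^j$. Thus \eqref{eq:hyp} holds with
$A^2=\max\{2E_*,2^KR^2\}$, which does not depend on $\eta$. Now
\eqref{eq:main-tail} follows from \eqref{eq:concl} and
\[
 h^j\le\max\{1,E_*^{-1/2}\}\bigl(E_*^{1/2}\eta^{j/2}+\delta^j\bigr).
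 \qedhere
\]
\end{proof}

\section{Scope of the argument}\label{sec:scope}
Apart from the unitarity of $e^{it\Delta}$ and the orthogonality of the
Fourier modes, we used only that $H^1$ contains $H^s$ and satisfies
\eqref{eq:row-product} and \eqref{eq:mixed-product}. Both inequalities
remain true with $H^s$ in place of $H^1$, because $H^s$ is an algebra.
Parts (i) and (ii) of Theorem~\ref{thm:main} therefore also hold in the
$H^s$ norm, with the same proof.

The time interval is the same as in \cite{Xie}. Each step of the induction
costs a Gronwall factor $e^{CT}$, so the constants are not uniform in $T$.
They also depend on the aspect ratio, through finitely many divisors
$|1-\zeta^\nu|$. Finally, the argument bounds the layers without
identifying the slow dynamics inside them. The normal form of
\cite[Theorem~3.3]{Xie} supplies effective equations for those dynamics,
and we do not reprove it.

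\appendix
\section{The product estimates}\label{app:products}
\begin{proof}[Proof of \eqref{eq:row-product} and \eqref{eq:mixed-product}]
For $\varphi\in V_n$, the Cauchy--Schwarz inequality gives
\[
 \|\varphi\|_{L^\infty}\le\sum_m|\widehat\varphi_{m,n}|
 \le\Bigl(\sum_m\frac1{1+4\pi^2m^2/a^2}\Bigr)^{1/2}\|\varphi\|_{H^1},
\]
with a constant independent of $n$. By the Leibniz rule,
\[
 \|\varphi\psi\|_{H^1}\le C\bigl(\|\varphi\|_{L^\infty}\|\psi\|_{H^1}
 +\|\psi\nabla\varphi\|_{L^2}\bigr).
\]
If $\varphi$ and $\psi$ both lie in rows, bound the last norm by
$\|\psi\|_{L^\infty}\|\varphi\|_{H^1}$. This proves
\eqref{eq:row-product}.

For \eqref{eq:mixed-product} we may assume $1<s<2$. By H\"older's
inequality,
\[
 \|\psi\nabla\varphi\|_{L^2}
 \le\|\psi\|_{L^{2/(s-1)}}\|\nabla\varphi\|_{L^{2/(2-s)}}.
\]
The two-dimensional Sobolev embeddings $H^1\subset L^{2/(s-1)}$,
$H^{s-1}\subset L^{2/(2-s)}$, and $H^s\subset L^\infty$ finish the proof.
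\end{proof}

\begin{thebibliography}{9}
\bibitem{BG}
H.~Br\'ezis and T.~Gallou\"et,
\emph{Nonlinear Schr\"odinger evolution equations},
Nonlinear Anal. 4 (1980), 677--681.

\bibitem{CF}
R.~Carles and E.~Faou,
\emph{Energy cascades for NLS on the torus},
Discrete Contin. Dyn. Syst. 32 (2012), 2063--2077.

\bibitem{CCMM}
F.~Castella, P.~Chartier, F.~M\'ehats, and A.~Murua,
\emph{Stroboscopic averaging for the nonlinear Schr\"odinger equation},
Found. Comput. Math. 15 (2015), 519--559.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao,
\emph{Transfer of energy to high frequencies in the cubic defocusing
nonlinear Schr\"odinger equation},
Invent. Math. 181 (2010), 39--113.

\bibitem{GHLW}
L.~Gauckler, E.~Hairer, C.~Lubich, and D.~Weiss,
\emph{Metastable energy strata in weakly nonlinear wave equations},
Comm. Partial Differential Equations 37 (2012), 1391--1413.

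\bibitem{GL}
L.~Gauckler and C.~Lubich,
\emph{Nonlinear Schr\"odinger equations and their spectral
semi-discretizations over long times},
Found. Comput. Math. 10 (2010), 141--169.

\bibitem{HL}
E.~Hairer and C.~Lubich,
\emph{Long-time energy conservation of numerical methods for oscillatory
differential equations},
SIAM J. Numer. Anal. 38 (2000), 414--441.

\bibitem{SW}
G.~Staffilani and B.~Wilson,
\emph{Stability of the cubic nonlinear Schr\"odinger equation on an
irrational torus},
SIAM J. Math. Anal. 52 (2020), 1318--1342.

\bibitem{Xie}
Y.~Xie,
\emph{Fourier energy strata for the cubic Schr\"odinger equation},
preprint, arXiv:2610.05165, 2026.
\end{thebibliography}

\end{document}
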